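\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\divg}{\operatorname{div}_\gamma}
\newcommand{\FC}{{\mathcal F}C^1_b}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\title{An elementary perimeter bound for convex sets in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Caselles, Lunardi, Miranda and Novaga that
an open convex set in an abstract Wiener space has negligible boundary and finite perimeter.
One integration by parts and the Poincar\'e inequality take the place of log--concavity
and of the coarea formula, and they yield an explicit bound.
\end{abstract}

\section{Introduction}

Sets of finite perimeter in an abstract Wiener space $(X,\gamma,H)$ go back to Fukushima and Hino
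\cite{F,FH}, and their analytic theory was developed in \cite{AMMP}. Convexity alone does not make the
perimeter finite in infinite dimensions: Caselles, Lunardi, Miranda and Novaga \cite{CLMN}
found a Hilbert cube with positive measure and infinite perimeter. They also proved
\cite[Proposition 9]{CLMN} that every \emph{open} convex set $C$ satisfies
$\gamma(\partial C)=0$ and $P_\gamma(C)<+\infty$. This theorem is discussed in the survey \cite{MNP},
and it underlies the integration by parts formula on convex domains of \cite{AMM}.

The only earlier proof we know is the original one. After a translation that brings the origin into $C$,
it uses the log--concavity of $\gamma$, an inequality of Brunn--Minkowski type, to control the increments of
$t\mapsto\gamma(tC)$. It then passes from these increments to perimeters through the Sobolev regularity of
the distance from $C$ and the coarea formula in $BV(X,\gamma)$.

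Here we prove the theorem without these tools, in the quantitative form
\begin{equation}\label{main}
P_\gamma(C)\le\frac{1}{(1-t)\sqrt{\gamma(tC)}},\qquad 0<t<1,
\end{equation}
see Proposition \ref{open}. The whole computation is in Lemma \ref{poly}, where we approximate the
characteristic function of a polyhedron by an explicit smooth function and integrate by parts once.
What remains is the mean of a $1$--Lipschitz function that vanishes on a dilate of the polyhedron, and this
is bounded by the Poincar\'e inequality in $\R^m$. No Sobolev or $BV$ theory on $X$ is needed, and $C$
does not have to contain the origin. The estimate also holds for closed convex sets, even with empty
interior, whenever $\gamma(tC)>0$. In the last section, which is independent of the proof of \eqref{main},
we remove the coarea formula from the other positive result of \cite{CLMN}, the formula for the perimeter
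of sublevel sets.

The closest finite dimensional argument is due to Nazarov \cite{N}, who compares the Gaussian area of each
facet of a polyhedron with the measure of the outer prism over it. This gives a bound of order $\sqrt{\log m}$
for $m\geq 2$ facets, see \cite{KOS,CCK17}, and \cite{V} for a recent variant. Our inequality \eqref{flux} is a
smooth counterpart of his comparison. Densities of Gaussian suprema were studied by Tsirelson \cite{T},
and Gaussian concentration is used to bound them independently of the dimension in \cite{CCK15}.
The exponential weights in \eqref{weights} are a familiar device for smoothing a maximum, see
\cite{Ch,CCK15}. Our contribution is the way these ideas are combined to give \eqref{main}.

\section{Notation and basic facts}

Throughout, $X$ is a separable Banach space, $\gamma$ is a non--degenerate centered Gaussian measure on $X$,
and $H$ is its Cameron--Martin space, with inner product $[\cdot,\cdot]_H$ and norm $|\cdot|_H$.
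The facts on Gaussian measures listed here can be found in \cite{B}.

We write $h\mapsto\hat h$ for the isometry of $H$ onto the closure of $X^*$ in $L^2(X,\gamma)$.
If $\ell=\hat h$ belongs to $X^*$, then $\ell(k)=[h,k]_H$ for $k\in H$; in other words $\nabla_H\ell=h$.
We call $\ell\in X^*$ \emph{normalized} if $\|\ell\|_{L^2(X,\gamma)}=1$. Since $\gamma$ is non--degenerate,
every nonzero $\ell\in X^*$ has a normalized positive multiple, and $H$ is dense in $X$.
By the Cameron--Martin theorem, translations by elements of $H$ preserve $\gamma$--null sets.

The space $\FC(X)$ consists of the functions $g(\ell_1,\dots,\ell_m)$ with $m\in\N$, $\ell_i\in X^*$ and
$g\in C^1_b(\R^m)$. A \emph{test field} is a finite sum $\varphi=\sum_i f_ik_i$, with $f_i\in\FC(X)$ and
$k_i\in H$, such that $|\varphi|_H\le1$ everywhere. Its divergence is the integrable function
$\divg\varphi=\sum_i([\nabla_Hf_i,k_i]_H-\hat k_if_i)$, and
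\begin{equation}\label{ibp}
\int_X f\,\divg\varphi\,d\gamma=-\int_X[\nabla_Hf,\varphi]_H\,d\gamma,\qquad f\in\FC(X).
\end{equation}
The perimeter of a Borel set $E$ is
\[
P_\gamma(E):=\sup\Big\{\int_E\divg\varphi\,d\gamma:\ \varphi\text{ is a test field}\Big\}.
\]
By dominated convergence and \eqref{ibp}, applied to one test field at a time, we have
\begin{equation}\label{lsc}
P_\gamma(E)\le\liminf_{n\to\infty}\int_X|\nabla_Hf_n|_H\,d\gamma,
\qquad
P_\gamma(E)\le\liminf_{n\to\infty}P_\gamma(E_n),
\end{equation}
the first if $f_n\in\FC(X)$, $0\le f_n\le1$ and $f_n\to\chi_E$ a.e., the second if $\chi_{E_n}\to\chi_E$ a.e.

Finally, for the standard Gaussian measure $\gamma_m$ on $\R^m$ and a Lipschitz function $g$,
the Poincar\'e inequality states that
\[
\operatorname{Var}_{\gamma_m}(g)\le\int_{\R^m}|\nabla g|^2\,d\gamma_m .
\]
Indeed, if $c_\alpha$ are the coefficients of $g$ in the orthonormal Hermite basis, the two sides are
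$\sum_{\alpha\ne0}c_\alpha^2$ and $\sum_\alpha|\alpha|c_\alpha^2$. In particular, for normalized
$\ell_1,\dots,\ell_m$ and real $s_1,\dots,s_m$,
\begin{equation}\label{var}
\operatorname{Var}_\gamma\big(\max\{0,\ell_1-s_1,\dots,\ell_m-s_m\}\big)\le1,
\end{equation}
because $(\ell_i)_{i\le m}$ has the law of $(a_i\cdot z)_{i\le m}$ under $\gamma_m$ for suitable unit vectors
$a_i\in\R^m$, and the corresponding maximum is a $1$--Lipschitz function of $z$.

\section{An estimate for polyhedra}

We first prove \eqref{main} for a finite intersection of half--spaces.

\begin{lemma}\label{poly}
Let $K=\{\ell_1\le b_1,\dots,\ell_m\le b_m\}$, where the $\ell_i\in X^*$ are normalized and $b_i\in\R$.
If $0<t<1$ and $\gamma(tK)>0$, then $(1-t)P_\gamma(K)\le\gamma(tK)^{-1/2}$.
\end{lemma}

\begin{proof}
Put $h_i:=\nabla_H\ell_i$, so that $|h_i|_H=1$. For an integer $n\geq 1$ define
\begin{equation}\label{weights}
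p_0:=\Big(1+\sum_{j=1}^m e^{n(\ell_j-b_j)}\Big)^{-1},\qquad
p_i:=p_0\,e^{n(\ell_i-b_i)},\quad i=1,\dots,m.
\end{equation}
These functions are positive, they belong to $\FC(X)$, and $p_0+p_1+\dots+p_m=1$.
Setting $v:=\sum_{j=1}^mp_jh_j$, we have
\[
\nabla_Hp_0=-np_0v,\qquad \nabla_Hp_i=np_i(h_i-v),\qquad |v|_H\le1-p_0.
\]
Hence $[\nabla_Hp_i,h_i]_H\ge np_ip_0$, and
\[
|\nabla_Hp_0|_H\le np_0\sum_{i=1}^mp_i\le\sum_{i=1}^m[\nabla_Hp_i,h_i]_H .
\]
Integrating, and using \eqref{ibp} with the constant fields $h_i$, we obtain
\begin{equation}\label{flux}
\int_X|\nabla_Hp_0|_H\,d\gamma\le\int_X\sum_{i=1}^mp_i\ell_i\,d\gamma .
\end{equation}

Let $f:=\max\{0,\ell_1-tb_1,\dots,\ell_m-tb_m\}$. Since $0<p_i\le e^{-n(b_i-\ell_i)}$ and
$se^{-ns}\le1/n$ for $s\ge0$, we have $p_i(b_i-\ell_i)\le1/n$ everywhere. Therefore
\begin{equation}\label{split}
(1-t)\sum_{i=1}^mp_i\ell_i=\sum_{i=1}^mp_i(\ell_i-tb_i)+t\sum_{i=1}^mp_i(b_i-\ell_i)\le f+\frac mn .
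\end{equation}
The function $f$ vanishes on $tK$, so by \eqref{var} its mean $M$ satisfies
\begin{equation}\label{mean}
M^2\gamma(tK)\le\int_X(f-M)^2\,d\gamma\le1 .
\end{equation}
Together, \eqref{flux}, \eqref{split} and \eqref{mean} give
\[
(1-t)\int_X|\nabla_Hp_0|_H\,d\gamma\le\gamma(tK)^{-1/2}+\frac mn .
\]
As $n\to\infty$, $p_0\to\chi_K$ outside the $\gamma$--null hyperplanes $\{\ell_i=b_i\}$,
and we conclude by \eqref{lsc}.
\end{proof}

\section{The perimeter of an open convex set is finite}

The bound of Lemma \ref{poly} does not involve the number of half--spaces, so it passes to countable intersections.

\begin{prop}\label{closed}
Let $C\subset X$ be closed and convex. Then \eqref{main} holds for each $t\in(0,1)$ such that $\gamma(tC)>0$.
\end{prop}

\begin{proof}
Since $P_\gamma(X)=0$, we may suppose $\emptyset\ne C\ne X$. By the Hahn--Banach theorem $X\setminus C$ is a
union of open half--spaces, and by separability countably many of them suffice. Thus
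$C=\bigcap_{i\ge1}\{\ell_i\le b_i\}$ with normalized $\ell_i$. The polyhedra
$K_m:=\bigcap_{i\le m}\{\ell_i\le b_i\}$ decrease to $C$ and satisfy $\gamma(tK_m)\ge\gamma(tC)$.
Now apply Lemma \ref{poly} and \eqref{lsc}.
\end{proof}

\begin{prop}\label{open}
Let $C\subset X$ be open and convex. Then $\gamma(\partial C)=0$ and $P_\gamma(C)<+\infty$.
If $C\ne\emptyset$, then $\gamma(tC)>0$ and \eqref{main} holds for every $t\in(0,1)$.
\end{prop}

\begin{proof}
Suppose $C\ne\emptyset$, and fix a countable set $D\subset H$ which is dense in $X$.
For any nonempty open set $U$, the translates $U-h$, $h\in D$, cover $X$.
In particular $\gamma(U)>0$, by the Cameron--Martin theorem; so $\gamma(tC)>0$.

Taking $U=C$, we see that $\partial C$ is the union of the Borel sets $A_h:=\partial C\cap(C-h)$, $h\in D$.
If $x\in A_h$, then $x\in\overline C$ and $x+h\in C$, so by convexity $x+sh$ lies in $C$, and hence not in $A_h$,
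for $0<s\le1$. The uncountably many sets $A_h+sh$, $0\le s\le1$, are therefore pairwise disjoint.
One of them is null, and then so is its translate $A_h$. This proves that $\gamma(\partial C)=0$.

It follows that $P_\gamma(C)=P_\gamma(\overline C)$. Since $\gamma(t\overline C)\ge\gamma(tC)>0$,
Proposition \ref{closed} applied to $\overline C$ gives \eqref{main}.
\end{proof}

\begin{rmk}
By Proposition \ref{closed}, if $C$ is a closed convex set of positive measure, then $sC$ has finite perimeter
for every $s>1$. The Hilbert cube of \cite[Proposition 10]{CLMN} shows that this fails for $s=1$.
\end{rmk}

\section{Sublevel sets}

Smoothing the characteristic function also gives a direct proof of the perimeter formula in
\cite[Corollary 4]{CLMN}. Its statement involves the Gaussian Sobolev spaces, and we use two standard facts
about them, for $1<q<\infty$. First, $\divg$ extends to a bounded operator from $W^{1,q}(X,\gamma;H)$ to
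$L^q(X,\gamma)$ \cite[Proposition 5.8.8]{B}. Second, any $z\in W^{1,q}(X,\gamma;H)$ with $|z|_H\le1$ is a limit
of test fields in that space. To obtain them, one takes the conditional expectation of $z$ with respect to
finitely many coordinates, projects its values on a finite dimensional subspace of $H$, and applies the
Ornstein--Uhlenbeck semigroup for a short time; each operation preserves the pointwise bound.

\begin{prop}\label{level}
Let $u\in W^{1,1}(X,\gamma)$ satisfy $\nabla_Hu\ne0$ a.e., and suppose that
$\nu:=\nabla_Hu/|\nabla_Hu|_H$ belongs to $W^{1,q}(X,\gamma;H)$ for some $q\in(1,\infty)$. Then
\begin{equation}\label{perdiv}
P_\gamma(\{u<r\})=\int_{\{u<r\}}\divg\nu\,d\gamma\qquad\text{for every }r\in\R.
\end{equation}
\end{prop}

\begin{proof}
Approximating $\nu$ by test fields gives the inequality $\ge$. Formula \eqref{ibp} extends by density to bounded
$f\in W^{1,1}(X,\gamma)$, and the same approximation shows that for such $f$ it holds with $\varphi=\nu$.
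Choose nonincreasing functions $\theta_n\in C^1(\R)$, equal to $1$ on $(-\infty,r-1/n]$ and to $0$ on
$[r,+\infty)$. For any test field $\varphi$, the chain rule gives
\[
\int_X\theta_n(u)\divg\varphi\,d\gamma
\le-\int_X\theta_n'(u)\,|\nabla_Hu|_H\,d\gamma
=\int_X\theta_n(u)\divg\nu\,d\gamma .
\]
Since $\theta_n(u)\to\chi_{\{u<r\}}$ pointwise and boundedly, the inequality $\le$ follows.
\end{proof}

When $\{u=r\}$ is one of the smooth level surfaces of Airault and Malliavin \cite{AM}, their divergence formula,
applied to the field $\nu$, identifies the right--hand side of \eqref{perdiv} with the total mass of their
surface measure, as in \cite[Proposition 2]{CLMN}.

\end{document}
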